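# Diffeomorphism groups and Lie algebras of vector fields are determined by one first-order sentence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetries of a closed manifold $M$ from the viewpoint of first-order logic. We prove that the homeomorphism group of $M$, and each group of $C^r$-diffeomorphisms, $r=1,2,\dots,\infty$, satisfies a sentence that holds in no other uncountable Polish group. The earlier rigidity theorems for these groups compare them only with transformation groups of other manifolds. In the same way, one sentence characterizes the Lie algebra of smooth vector fields on $M$ among all uncountable Polish Lie rings. The sentence recovers the manifold, the real numbers and the topology of the group or ring.

**MSC 2020:** 03C60, 57S05, 17B66 (primary), 22A05, 03E15 (secondary)

## 1 Introduction

Two groups, or two rings, are *elementarily equivalent* if they satisfy the same first-order sentences. By the Löwenheim–Skolem theorem, no infinite structure is determined by these sentences among all structures. The *elementary rigidity problem* therefore asks whether it is determined by them within a natural class, see [KB, Problem 2.13]. A stronger form asks whether one sentence suffices. Positive answers are known for many groups in the class of finitely generated groups [Nie, Khe, ALM] and in the class of profinite groups [JL, NST].

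For the symmetry groups of manifolds, the natural class is that of *Polish groups*, i.e. of separable, completely metrizable topological groups. The best results so far are due to Kim, Koberda and de la Nuez González. They proved that one sentence distinguishes the homeomorphism group of a compact connected manifold from those of all other compact manifolds [KKN1]. They also proved that the first-order theory of the $C^r$-diffeomorphism group of a closed connected manifold distinguishes it from all other diffeomorphism groups, for real values of $r\ge1$ as well [KKN2]. In both theorems, the second group is assumed to be a transformation group of a manifold.

Here *we solve the elementary rigidity problem, in its strong form, in the class of all uncountable Polish groups*. We also treat Lie algebras of vector fields, for which we know of no earlier result of this kind. After some preparation, Section 2, we define the real numbers, the integers and the manifold inside the Lie algebra, Section 3, Proposition 1, and inside the groups, Section 4, Proposition 2. In another model, the same formulas could produce nonstandard integers, or too few real numbers. We show that finitely many axioms exclude both possibilities in an uncountable Polish model, Section 5, Theorem 2. This leads, in Section 6, to the main result.

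**Theorem 1.** *Let $M$ be a closed connected manifold of positive dimension, and let $G_0$ be one of the following:*

1. *the group $\mathrm{Homeo}(M)$, where $M$ is a topological manifold;*
2. *the group $\mathrm{Diff}^r(M)$, $r\in\{1,2,\dots,\infty\}$, where $M$ is smooth;*
3. *the Lie ring $\mathfrak X(M)$ of smooth vector fields, where $M$ is smooth.*

*There is a sentence $\sigma$ in the language of groups (resp. Lie rings), true in $G_0$, such that every uncountable Polish group (resp. Polish Lie ring) $G$ satisfying $\sigma$ is isomorphic to $G_0$. Every isomorphism $G\to G_0$ is a homeomorphism.*

In case 3 the language contains only addition and bracket, and $G$ is not assumed to be a real vector space. The theorem applies in particular to all nonzero separable Fréchet Lie algebras.

The reconstruction of a manifold from the *isomorphism type* of $G_0$ is classical. It is due to Pursell and Shanks [PS] and Grabowski [Gra] for vector fields, and to Whittaker [Whi], Filipkiewicz [Fil] and Rubin [Rub] for groups. Our proof uses several known ideas. Multiplication of vector fields by functions is recovered from products of adjoint operators, as in work of Skryabin [Skr], see also [Bou, Appendix A]. Open sets are described by centralizers, following Rubin. The definability of arithmetic and of the manifold in the groups is known from [KKN1, KKN2]; we only need a version with parameters, for which we give a short proof. The strategy of interpreting arithmetic and then forcing it to be standard comes from the theory of finitely generated structures [Khe, Nie]. The uniqueness of the Polish topology on the groups is due to Kallman [Kal]. What is new is the use of completeness of the topology to make the interpreted integers and reals standard. The infinite products by which we do this resemble those in proofs of automatic continuity [RS].

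## 2 Polish groups, definable sets, and codes

**Remark 1.** Throughout, $M$ is closed, connected and of dimension $n\ge1$. It is embedded in $\mathbb R^m$, $m=2n+1$, smoothly in cases 2 and 3. We treat case 1 as the case $r=0$. An element $g\in G_0$ is always regarded as a continuous map $M\to\mathbb R^m$. A Polish Lie ring is a Lie ring whose additive group is Polish and whose bracket is continuous. Subgroups and cosets in a Lie ring refer to addition, and centralizers to the bracket. We put $\mathbb N=\{1,2,\dots\}$.

### 2.1 Polish groups

**Lemma 1.** *Let $(C_s)_{s\in D}$ be a family of closed subgroups of a Polish group $G$. Suppose that, for each $s$, the subgroup $H_s=\bigcap_{s'\ne s}C_{s'}$ meets uncountably many left cosets of $C_s$. Then, for every countably infinite $S\subset D$, there is $g\in G$ with*
$$\{s\in D: g\notin C_s\}=S .$$

*Proof.* The subgroup $H_s\cap C_s$ has uncountable index in the separable group $H_s$, so it is not open in $H_s$. Hence $H_s\setminus C_s$ has elements arbitrarily close to the identity.

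Enumerate $S$ without repetitions as $s_1,s_2,\dots$, and fix a complete metric $d$ on $G$. Choose successively $g_j\in H_{s_j}\setminus C_{s_j}$ with
$$d(g_1\cdots g_j,\;g_1\cdots g_{j-1})<2^{-j}.$$
The products $g_1\cdots g_j$ converge to some $g$. If $s\notin S$, all the factors lie in the closed subgroup $C_s$, so $g\in C_s$. If $s=s_j$, then $g=a\,g_j\,b$, where $a=g_1\cdots g_{j-1}$ and $b=\lim_l g_{j+1}\cdots g_l$ lie in $C_s$. Thus $g\notin C_s$. $\square$

**Lemma 2.** *Two Polish group topologies on a group coincide if its points are separated by countably many sets that are Borel for both.*

*Proof.* The graph of the identity map between the two Polish groups is Borel. Hence this map and its inverse are Borel [Kec, 14.12]. Borel homomorphisms between Polish groups are continuous [Kec, 9.10]. $\square$

### 2.2 Definable sets

*Definable* means definable by a first-order formula with parameters. We allow a definable set in a structure $G$ to be the quotient of a definable subset of some $G^k$ by a definable equivalence relation. Quantification over such a set is first-order in $G$.

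Put $\mathcal R=(\mathbb R,+,\cdot,<,\mathbb N)$. We say that $G_0$ *has coordinates* if there is a definable copy of $\mathcal R$ in $G_0$ for which the evaluation relation
$$\{(g,c,g(c)): g\in G_0,\ c\in M\}\subset G_0\times\mathbb R^m\times\mathbb R^m$$
is definable.

### 2.3 Codes

The next two lemmas are standard. They let us speak of manifolds and maps in the language of $\mathcal R$.

**Lemma 3.** *For each $d$ there is a parameter-free formula $\theta_d(t,y)$ such that the sets $[t]_d=\{y\in\mathbb R^d:\mathcal R\models\theta_d(t,y)\}$, $t\in\mathbb R$, are exactly the closed subsets of $\mathbb R^d$.*

*Proof.* Let $(O_j)_{j\in\mathbb N}$ be a recursive enumeration of the open boxes with rational vertices. Recursive functions are definable without parameters in $(\mathbb N,+,\cdot)$. We can therefore let $\theta_d(t,y)$ say that $y\notin O_j$ whenever $\lfloor 3^jt\rfloor\equiv1\pmod 3$. The set so defined is closed. For $t=\sum_{j\in J}3^{-j}$ it is the complement of $\bigcup_{j\in J}O_j$. $\square$

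We call $t$ a *code* of $[t]_d$. In particular, every closed set is definable in $\mathcal R$.

**Lemma 4.** *Each of the following properties of closed sets $N\subset\mathbb R^m$ and $\Gamma,\Gamma_i\subset\mathbb R^{2m}$ is expressed by a parameter-free formula in their codes.*

*(a) $N$ is a nonempty compact connected topological $n$-manifold (resp. smooth $n$-dimensional submanifold).*

*(b) $\Gamma$ is the graph of a $C^r$-diffeomorphism of such an $N$ (resp. of a smooth vector field on $N$).*

*(c) $\Gamma_3$ is the graph of the bracket of the vector fields with graphs $\Gamma_1,\Gamma_2$.*

*Proof.* By Lemma 3 we can quantify over closed sets, hence over continuous maps with closed domain. This expresses connectedness and the property of being a topological manifold. Boundedness, continuity and derivatives of a fixed order are expressed as usual.

A function $f:\mathbb R^m\to\mathbb R$ is $C^\infty$ if and only if there is a continuous $\Phi:\mathbb N\times\mathbb R^m\to\mathbb R$ with
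$$\Phi(1,\cdot)=f,\qquad \partial_i\Phi(j,\cdot)=\Phi(mj+i,\cdot)\quad(j\in\mathbb N,\ 1\le i\le m).$$
Indeed, the map $(j,i)\mapsto mj+i$ is injective and omits $1$. For smooth $f$, these equations prescribe $\Phi(j,\cdot)$ at the indices reached from $1$, and we put $\Phi(j,\cdot)=0$ at the others. So we can quantify over $C^r$ maps on $\mathbb R^m$ for every $r\le\infty$.

A smooth submanifold is locally the zero set of a smooth map of maximal rank. A map on $N$ is $C^r$ if and only if it has a $C^r$ extension to $\mathbb R^m$. Tangency and brackets are computed from local equations and from such extensions. $\square$

## 3 Coordinates in Lie algebras of vector fields

**Proposition 1.** *The Lie ring $\mathfrak X(M)$ has coordinates.*

We first recover the functions, as operators on $\mathfrak X(M)$. The points then appear as maximal ideals.

**Lemma 5.** *For $f,h\in C^\infty(M)$ and $X,Y\in\mathfrak X(M)$,*
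$$[f^2X,[hX,Y]]-2[fX,[fhX,Y]]+[X,[f^2hX,Y]]=-4h\,(Xf)(Yf)\,X. \tag{1}$$

*Proof.* Put $W=[hX,Y]$ and $Z=(Yf)hX$. Then $[fhX,Y]=fW-Z$ and $[f^2hX,Y]=f^2W-2fZ$. The Leibniz rule gives
$$[f^2X,W]-2[fX,fW]+[X,f^2W]=0 .$$
Hence the left-hand side of (1) equals
$$2[fX,Z]-2[X,fZ]=-2(Zf)X-2(Xf)Z,$$
which is the right-hand side. $\square$

Let $x_1,\dots,x_m$ be the coordinate functions restricted to $M$. Let $E_1,\dots,E_m$ be the orthogonal projections to $TM$ of the coordinate vector fields. Let $S_1,\dots,S_\ell$ be the operators
$$Y\mapsto (Xf)(Yf)X,\qquad f=x_i+x_j,\quad X=E_{i'}+E_{j'}\qquad(i\le j,\ i'\le j').$$
Denote by $\mathcal Q$ the set of all operators $\sum_{i=1}^{3\ell}\operatorname{ad}U_i\circ\operatorname{ad}V_i$ with $U_i,V_i\in\mathfrak X(M)$. It is a definable quotient of $\mathfrak X(M)^{6\ell}$, and its action on $\mathfrak X(M)$ is definable.

**Lemma 6.** *The set $\mathcal Q$ contains every smooth endomorphism of the bundle $TM$. The elements of $\mathcal Q$ that commute with all $x_i$ and all $S_\alpha$ are exactly the multiplications by smooth functions.*

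*Proof.* Fix $c\in M$. The map $(\xi,v)\mapsto\xi(v)\,\xi\otimes v$, from $T_c^*M\times T_cM$ to $\operatorname{End}(T_cM)$, is quadratic in each variable. By polarization, its values lie in the span of the $S_\alpha(c)$. This span therefore contains all $\xi\otimes v$ with $\xi(v)\neq0$, and so it equals $\operatorname{End}(T_cM)$. By a partition of unity, every smooth endomorphism of $TM$ has the form $\sum_\alpha h_\alpha S_\alpha$. It lies in $\mathcal Q$ by (1).

An element of $\mathcal Q$ is a differential operator on $TM$. Near any point, $n$ of the $x_i$ are local coordinates. If the operator commutes with the $x_i$, it therefore has order zero. If it also commutes with the $S_\alpha$, it is a scalar in every fiber. The converse is clear. $\square$

*Proof of Proposition 1.* By Lemma 6, the ring $A=C^\infty(M)$ is a definable subset of $\mathcal Q$. Its operations are addition and composition of operators. The action of vector fields on $A$ is definable, since $Xf=\operatorname{ad}X\circ f-f\circ\operatorname{ad}X$. As $M$ is connected, $\mathbb R$ is the subring annihilated by all $X$. Its order is given by the squares.

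For $c\in\mathbb R^m$, consider the ideal
$$I_c=\sum_{i=1}^m A\,(x_i-c_i).$$
If $c\notin M$, it contains the invertible function $\sum_i(x_i-c_i)^2$. If $c\in M$, it consists of the functions vanishing at $c$, by Hadamard's lemma. Thus the conditions $c\in M$ and $f(c)=a$ together mean that $1\notin I_c$ and $f-a\in I_c$. The components of $X(c)$ are the $(Xx_i)(c)$, so the evaluation relation is definable.

Finally, choose $u\in A$ with image $[0,1]$. Let $z=\zeta\circ u$, where $\zeta:\mathbb R\to\mathbb R$ is smooth with zero set $\{0\}\cup\{1/s:s\in\mathbb N\}$. Then
$$\mathbb N=\{s\in\mathbb R:\ s\,u(c)=1\text{ and }z(c)=0\text{ for some }c\in M\}. \qquad\square$$

## 4 Coordinates in groups of diffeomorphisms

In this section $G_0=\mathrm{Diff}^r(M)$, $r\in\{0,1,\dots,\infty\}$.

**Proposition 2.** *The group $G_0$ has coordinates.*

A *chart* is an open embedding $\mathbb R^n\to M$, smooth if $r\geq1$. A *ball* is the image of the open unit ball under a chart. We obtain the real field from translations and dilations supported in a ball. Compactly supported actions of this kind are classical, cf. [Pla].

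**Lemma 7.** *Every ball $B$ is the image of a chart $\kappa$ with the following properties. The maps*
$$\tau_v(\kappa(y))=\kappa(y+v),\qquad\delta_\lambda(\kappa(y))=\kappa(\lambda y)\qquad(v\in\mathbb R^n,\ \lambda>0),$$
*extended by the identity outside $B$, belong to $G_0$. An element of $G_0$ that is the identity outside $B$, and is linear in the chart $\kappa$, is one of the $\delta_\lambda$.*

*Proof.* Identify $B$ with the unit ball, with polar coordinates $(\rho,\omega)$. Put $\kappa^{-1}(\rho\omega)=R(\rho)\omega$. Here $R:[0,1)\to[0,\infty)$ is smooth, $R'>0$, $R(\rho)=\rho$ near $0$, and $R(\rho)=\exp\exp\frac1{1-\rho}$ near $1$.

The chart $\kappa$ takes the Euler field to $(R/R')\,\partial_\rho$. It takes $\partial/\partial y_i$ to $(\omega_i/R')\,\partial_\rho+R^{-1}\Omega_i$, where $\Omega_i$ is a smooth vector field on the sphere. The functions $R/R'$, $1/R'$ and $1/R$ vanish to infinite order at $\rho=1$. These fields therefore extend smoothly by zero, and their flows give the $\delta_\lambda$ and the $\tau_v$.

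We have $\kappa(ty)\to y/|y|$ as $t\to+\infty$. If a linear map $L$ extends continuously by the identity on $\partial B$, it follows that $Ly/|Ly|=y/|y|$ for all $y\ne0$. Hence $L$ is a positive scalar. $\square$

For an open set $U\subset M$, let $\operatorname{Fix}(U)$ be its pointwise stabilizer in $G_0$. Every point outside $\overline V$ is moved by a translation of a small ball disjoint from $\overline V$. Hence, for open sets $U$ and $V$,
$$U\subset\overline V\iff\operatorname{Fix}(V)\subset\operatorname{Fix}(U). \tag{2}$$

**Lemma 8.** *For every ball $B$, the group $\operatorname{Fix}(B)$ is the centralizer of a finite set. The groups $T=\{\tau_v\}$ and $\Delta=\{\delta_\lambda\}$ are definable.*

*Proof.* Let $C$ be the centralizer of the elements $\tau_{e_i}$ and $\tau_{\sqrt2e_i}$, $1\le i\le n$. An element of $C$ preserves $B$, which is the set of points moved by $\tau_{e_1}$. On $B$ it commutes with a dense group of translations, so it is a translation there. Hence $C=T\cdot\operatorname{Fix}(B)$, and $\operatorname{Fix}(B)$ is the centralizer of $\delta_2$ in $C$.

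Let $E$ be the centralizer of $\operatorname{Fix}(B)$. It is definable, and it contains all elements that are the identity outside $B$. Any other element $g$ moves a point outside $\overline B$, and so displaces a small ball $U$ disjoint from $\overline B$. Such a $g$ commutes with no nontrivial translation of $U$, so $g\notin E$. Thus $E$ consists exactly of the elements that are the identity outside $B$, and $T=C\cap E$.

Suppose that $g\in E$ normalizes $T$ and commutes with $\delta_2$. Then $g$ fixes $\kappa(0)$, the only fixed point of $\delta_2$ in $B$. Writing $g\tau_vg^{-1}=\tau_{Lv}$, we get $g(\kappa(v))=\kappa(Lv)$. The map $L$ is additive and continuous, hence linear, and $g\in\Delta$ by Lemma 7. Every element of $\Delta$ satisfies these conditions, so they define $\Delta$. $\square$

*Proof of Proposition 2.* Fix a ball $B$, with its chart $\kappa$. The set $\{\tau_{te_1}:t\in\mathbb R\}$ consists of the identity and the $\Delta$-conjugates of $\tau_{e_1}^{\pm1}$. We take it as our copy of $\mathbb R$. Addition is composition, and the positive elements are the $\Delta$-conjugates of $\tau_{e_1}$.

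The element $\delta_\lambda$ is the only element of $\Delta$ that conjugates $\tau_{e_1}$ to $\tau_{\lambda e_1}$, and $\delta_\lambda\tau_v\delta_\lambda^{-1}=\tau_{\lambda v}$. It follows that multiplication on $\mathbb R$ and the maps $\lambda\mapsto\delta_\lambda$ and $v\mapsto\tau_v=\tau_{v_1e_1}\cdots\tau_{v_ne_n}$ are definable.

Put $B(y,\varepsilon)=\kappa(\{y':|y'-y|<\varepsilon\})$. The set $B(0,1)$ is a ball, so $\operatorname{Fix}(B(0,1))$ is definable by Lemma 8. Its conjugate by $\tau_y\delta_\varepsilon$ is $\operatorname{Fix}(B(y,\varepsilon))$. By (2), the relation
$$g(\kappa(y))=\kappa(y') \tag{3}$$
is equivalent to the first-order condition
$$\forall\varepsilon>0\ \ \exists\eta>0:\quad \operatorname{Fix}(B(y',\varepsilon))\subset g\operatorname{Fix}(B(y,\eta))\,g^{-1}.$$

Choose a compactly supported smooth function $\chi\ge0$ on $\mathbb R^n$ whose zeros on the segment $(0,1]e_1$ are the points $e_1/s$, $s\in\mathbb N$. Let $\gamma\in G_0$ be the time-one map of $\chi\,\partial/\partial y_1$ in the chart $\kappa$. Then $\mathbb N$ is the set of real $s\ge1$ such that $\gamma$ fixes $\kappa(e_1/s)$. So $\mathcal R$ is definable.

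Since $M$ is compact and $G_0$ is transitive, finitely many sets $a_i(B)$, $a_i\in G_0$, cover $M$. The maps $\varphi_i=a_i\circ\kappa:\mathbb R^n\to\mathbb R^m$ have closed graphs, so they are definable by Lemma 3. Now $g(c)=c'$ holds if and only if, for some $i,j,y,y'$,
$$\varphi_i(y)=c,\qquad\varphi_j(y')=c',\qquad (a_j^{-1}ga_i)(\kappa(y))=\kappa(y').$$
The last condition has the form (3). Hence the evaluation relation is definable. $\square$

## 5 Polish models

We now treat the three cases together.

Choose balls $B_s\subset M$, $s\in\mathbb N$, with pairwise disjoint closures. In the group case, let $h_s$ be the dilation $\delta_2$ of $B_s$, and let $g_{s,t}$, $t\in\mathbb R$, be its translation $\tau_{te_1}$. In the Lie case, choose vector fields $h_s,Y_s$ supported in $B_s$ with $[h_s,Y_s]\neq0$, and put $g_{s,t}=tY_s$.

In both cases, $g_{s,t}$ centralizes $h_{s'}$ for $s'\ne s$. For fixed $s$, the $g_{s,t}$ lie in distinct left cosets of the centralizer of $h_s$. The three sets
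$$M,\qquad\{(s,c,h_s(c))\},\qquad\{(s,t,c,g_{s,t}(c))\}\qquad(s\in\mathbb N,\ t\in\mathbb R,\ c\in M)$$
are closed. Let $\nu,\alpha,\beta$ be codes of them.

Fix formulas that give coordinates in $G_0$. Let $p_0$ be a finite tuple in $G_0$ consisting of their parameters and of representatives of $\nu,\alpha,\beta$. These formulas can be read in any group (resp. Lie ring) $G$, with any tuple $p$ of the same length in place of $p_0$. Let $\mathrm{Ax}(p)$ be the conjunction of the following statements about them.

**(A1)** The formulas define an ordered field $F$, elements $\nu,\alpha,\beta\in F$, and an unbounded set $D$ of positive elements of $F$ with $1\in D$ and $D+1\subset D$.

In the remaining axioms, the formulas of Lemmas 3 and 4 are read in $(F,D)$. We put $N=[\nu]_m\subset F^m$.

**(A2)** The code $\nu$ satisfies the formula of Lemma 4(a), in its topological version in case 1 and its smooth version otherwise.

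**(A3)** For each $g\in G$, the evaluation formula defines a map $\hat g:N\to F^m$, and $g\mapsto\hat g$ is injective. The graphs of the maps $\hat g$ are exactly the sets $[t]_{2m}$ such that $(\nu,t)$ satisfies the formula of Lemma 4(b). The assignment $g\mapsto\hat g$ takes products to composites. In the Lie case, it takes sums to sums, and brackets to brackets in the sense of Lemma 4(c).

**(A4)** For all $s\in D$ and $t\in F$ there are $h_s,g_{s,t}\in G$ such that the graphs of $\hat h_s$ and $\hat g_{s,t}$ are the fibers of $[\alpha]_{2m+1}$ over $s$ and of $[\beta]_{2m+2}$ over $(s,t)$. Let $C_s$ be the centralizer of $h_s$. Then $g_{s,t}\in C_{s'}$ for $s'\ne s$. For fixed $s$, distinct $t$ give distinct left cosets $g_{s,t}C_s$.

The elements in (A4) are unique by (A3). So the set
$$D(g)=\{s\in D:g\notin C_s\}$$
is definable, uniformly in $g$.

**(A5)** For every $g$, if $1\in D(g)$ and $D(g)+1\subset D(g)$, then $D(g)=D$.

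**(A6)** For every $g$ such that $D(g)$ has at least two elements, the set $\{s/s':s,s'\in D(g),\ s<s'\}$ has a least upper bound in $F$.

Each axiom is a single first-order formula in $p$. By construction, $G_0\models\mathrm{Ax}(p_0)$.

**Theorem 2.** *Let $G$ be an uncountable Polish group (resp. Polish Lie ring), and suppose that $G\models\mathrm{Ax}(p)$. Then $(F,D)\cong\mathcal R$, the set $N$ is a closed connected $n$-manifold, and $g\mapsto\hat g$ is an isomorphism of $G$ onto $\mathrm{Diff}^r(N)$ (resp. $\mathfrak X(N)$). In cases 2 and 3, $N$ is a smooth submanifold of $\mathbb R^m$.*

Axioms (A5) and (A6) are induction and completeness for the sets $D(g)$ only. The point of the proof is that, in a Polish model, every infinite set of ordinary positive integers has this form.

*Proof.* By (A3), each element of $G$ is determined by a code in $F$. Since $G$ is uncountable, so is $F$.

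The subgroups $C_s$ are closed, because they are centralizers. By (A4), the subgroup $\bigcap_{s'\ne s}C_{s'}$ contains all $g_{s,t}$, $t\in F$. It therefore meets uncountably many left cosets of $C_s$. By (A1), $D$ contains the ordinary positive integers. Lemma 1 now gives:
$$\text{every infinite set } S\subset\mathbb N\text{ equals }D(g)\text{ for some }g\in G. \tag{4}$$

Take $S=\mathbb N$ in (4). Axiom (A5) gives $D=\mathbb N$. Since $D$ is unbounded, $F$ is archimedean, and we identify it with a subfield of $\mathbb R$.

Let $\xi\in(0,1)$ be a real number. Choose positive integers $a_1<b_1<a_2<b_2<\cdots$ such that
$$a_i/b_i<\xi,\qquad a_i/b_i\to\xi,\qquad b_i/a_{i+1}<\xi .$$
Let $S$ be the set of these integers. The quotients $s/s'$ with $s<s'$ in $S$ have supremum $\xi$ in $\mathbb R$. By (4) and (A6), they have a least upper bound in $F$. It equals $\xi$, because $F$ contains $\mathbb Q$. Hence $(0,1)\subset F$, and $F=\mathbb R$.

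Thus $(F,D)=\mathcal R$, and the formulas of Lemmas 3 and 4 have their intended meaning. The remaining assertions are now exactly (A2) and (A3). $\square$

## 6 Identification of the manifold and of the topology

Two steps remain: to force $N$ to be $M$, and to compare the topologies. In the smooth cases, the first is done by a polynomial inequality.

**Lemma 9.** *Let $M\subset\mathbb R^m$ be smooth. There are a finite union $K$ of closed boxes with rational vertices, and a polynomial map $P:\mathbb R^m\to\mathbb R^m$ with rational coefficients, with the following property. The condition*
$$N\subset K,\qquad 4\,|P(a)-P(b)|^2\ge|a-b|^2\quad\text{for all }a,b\in N \tag{5}$$
*holds for $N=M$, and every nonempty compact smooth $n$-dimensional submanifold $N$ satisfying it is diffeomorphic to $M$.*

*Proof.* Let $\pi$ be the retraction onto $M$ of an open tubular neighborhood. Choose $K$ inside this neighborhood with $M\subset K$. Let $\tilde\pi:\mathbb R^m\to\mathbb R^m$ be smooth and equal to $\pi$ near $K$. By polynomial approximation in the $C^1$ norm, we can choose $P$ with $\|d(P-\tilde\pi)\|\le\frac14$ on a cube containing $K$. Then $P-\pi$ is $\frac14$-Lipschitz on $K$.

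Since $\pi$ is the identity on $M$, we have $|P(a)-P(b)|\ge\frac34|a-b|$ for $a,b\in M$. So $M$ satisfies (5).

If $N$ satisfies (5), then $|\pi(a)-\pi(b)|\ge\frac14|a-b|$ on $N$. Thus $\pi:N\to M$ is an injective immersion between closed manifolds of the same dimension. Its image is open and closed in the connected manifold $M$, so it is a diffeomorphism. $\square$

For groups, the following lemma and its proof are Kallman's [Kal].

**Lemma 10.** *The usual topology is the only Polish group (resp. Polish Lie ring) topology on $G_0$.*

*Proof.* By Lemma 2, it suffices to find countably many sets that separate the points of $G_0$ and are Borel for every such topology.

In the group case, let $U$ and $V$ run through a countable base of $M$ consisting of balls. The sets $\{g:g(U)\subset\overline V\}$ separate points. By (2), such a set is given by the conditions $g^{-1}fg\in\operatorname{Fix}(U)$ for all $f\in\operatorname{Fix}(V)$. It is closed, since $\operatorname{Fix}(U)$ is a centralizer by Lemma 8.

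In the Lie case, consider the sets $\{X:(Xx_i)(c)\ge q\}$, where $q\in\mathbb Q$ and $c$ runs through a countable dense subset of $M$. They separate points. A field $X$ belongs to such a set if and only if
$$Xx_i-q=f_0^2+\sum_{j=1}^m f_j\,(x_j-c_j)\qquad\text{for some }f_0,\dots,f_m\in A .$$
Represent each function as an element of $\mathcal Q$, i.e. by a tuple of vector fields. By Lemma 6, the conditions $f_j\in A$ and the displayed identity say that certain Lie words vanish for all values of an auxiliary variable. These are closed conditions on $X$ and on the tuples representing the $f_j$. So the set is analytic.

The same holds with $\le$ in place of $\ge$. The complement of our set is a countable union of sets of this second kind, hence it is analytic too. By Souslin's theorem [Kec, 14.11], the set is Borel. $\square$

*Proof of Theorem 1.* In cases 2 and 3, let $\sigma$ be the sentence
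$$\exists p\ \big(\mathrm{Ax}(p)\ \text{ and }\ N\text{ satisfies (5)}\big).$$
It has no parameters, since $K$ and $P$ are rational. It holds in $G_0$, with $p=p_0$. If an uncountable Polish $G$ satisfies $\sigma$, then Theorem 2 gives $G\cong\mathrm{Diff}^r(N)$ (resp. $G\cong\mathfrak X(N)$). By Lemma 9, $N$ is diffeomorphic to $M$.

In case 1 we use the main theorem of [KKN1]: for every compact connected manifold $M$ there is a sentence $\phi_M$ such that, for every compact manifold $N$, the group $\mathrm{Homeo}(N)$ satisfies $\phi_M$ if and only if $N$ is homeomorphic to $M$. Let $\sigma$ be the conjunction of $\phi_M$ and $\exists p\,\mathrm{Ax}(p)$. It holds in $G_0$. By Theorem 2, an uncountable Polish group satisfying $\sigma$ is isomorphic to $\mathrm{Homeo}(N)$ for a closed connected manifold $N$. Then $\phi_M$ shows that $N$ is homeomorphic to $M$.

In all cases, an isomorphism $G\to G_0$ carries the topology of $G$ to a Polish group (resp. Lie ring) topology on $G_0$. It is a homeomorphism by Lemma 10. $\square$

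**Remark 2.** Both assumptions on $G$ are needed. By the Löwenheim–Skolem theorem, the full theory of $G_0$ has a countable model, which is Polish in the discrete topology. It also has models of cardinality greater than the continuum.

The compactness of $M$ cannot simply be omitted either. There are uncountably many pairwise non-diffeomorphic connected open surfaces, and their diffeomorphism groups are pairwise non-isomorphic [Fil], whereas there are only countably many sentences.
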